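# Optimal log-Sobolev constants for two projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai and Ueda proved $-\chi_{\rm proj}(p,q)\le\varphi^*(p:q)$ for pairs of projections satisfying regularity hypotheses. We remove the hypotheses and show that the best constant valid for all traces is $1/2$. For fixed traces the best constant is at least $1/4$. Our main result is that it equals $1/4$ exactly when one trace is $1/2$ and the other is at distance at least $1/(2\sqrt5)$ from $1/2$.

## 1. Introduction

Let $p,q$ be projections in a tracial $W^*$-probability space, with traces $\alpha,\beta\in(0,1)$. Write $\chi=\chi_{\rm proj}(p,q)$ for their microstate free entropy. Write $\varphi^*=\varphi^*(p:q)$ for their mutual free Fisher information [V], which is $+\infty$ when there is no liberation gradient in $L^2$. Let $C(\alpha,\beta)$ be the least constant such that
$$-\chi\le C(\alpha,\beta)\,\varphi^*$$
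for all pairs with these traces. Put
$$a=|\alpha-\beta|,\qquad b=|\alpha+\beta-1|,\qquad \rho=\min\{\alpha,\beta,1-\alpha,1-\beta\}=\tfrac12(1-a-b).$$

### Previous results

Hiai and Ueda [HU] proved the inequality with constant $1$ under the hypothesis (H) recalled in §2. For $\alpha=\beta=1/2$, the free log-Sobolev inequality on the circle [HPU, P] gives the constant $1/2$, through the formulas of [IU, §4]. Popescu [P] conjectured that the circle inequality can be improved by a factor of two, which would give $1/4$ in this case.

Later work on two projections concerned the identity $i^*=-\chi$ for Voiculescu's mutual free information. It was treated in [CK, IU] for traces $1/2$ and in [Ha] in general. Log-Sobolev and curvature bounds for finite Jacobi ensembles appear in [DP, Ch]. To our knowledge, $C(\alpha,\beta)$ had not been determined for any pair of traces, nor had its supremum.

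### New results

**Theorem A.** *Put $n=\rho(\rho+\max\{a,b\})$.*

1. *Hypothesis (H) holds if and only if $\varphi^*<\infty$.*
2. *Every pair satisfies*
$$-\chi\le\frac{\varphi^*}{2(1+2\sqrt{ab})},\qquad -\chi\le n\log\Big(1+\frac{\varphi^*}{2n(1+2\min\{a,b\})}\Big).\tag{1}$$
3. *We have $\sup C(\alpha,\beta)=\lim_{\alpha\to0}C(\alpha,\alpha)=1/2$. The coefficient $n$ of the logarithm is optimal for every $(\alpha,\beta)$.*

**Theorem B.** *For all traces, $C(\alpha,\beta)\ge1/4$. Equality holds if and only if, after possibly exchanging $\alpha$ and $\beta$,*
$$\beta=\tfrac12\quad\text{and}\quad\alpha(1-\alpha)\le\tfrac15 .$$
*For these traces, $-\chi=\frac14\varphi^*<\infty$ only when $p$ and $q$ are free.*

We do not determine the exact value of $C(\alpha,\beta)$ for the remaining traces.

In particular $C(\frac12,\frac12)>\frac14$, so the conjecture in [P] is false. This can also be checked directly. For $0<r\le1/3$, the density $1+2r\cos\theta-2r^2\cos2\theta$ on the circle has logarithmic energy $r^2+r^4/2$ and Fisher information $2r^2$. The conjecture bounds the first by half the second.

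### Methods

The upper bounds (1) use the transport method of Ledoux and Popescu [LP] in angle variables (compare [P, Ch]), together with $(K,N)$-convexity [EKS]. Theorem A(1) adapts an argument known for one self-adjoint variable [MS, Ch. 8].

Convexity in the angle variables does not reach $1/4$. For Theorem B we minimize the deficit, as Rothaus [R] did in the classical setting. We then show that the minimizer is the free pair by a sliding argument for a nonlocal equation. The main new ingredient is a family of rational barriers that works up to and including the threshold.

## 2. Reduction to a measure

Let $\mu$ be the restriction to $(-1,1)$ of the distribution of $2pqp-1$. The pair is *generic* if
$$\tau(p\wedge q)\tau(p^\perp\wedge q^\perp)=\tau(p\wedge q^\perp)\tau(p^\perp\wedge q)=0 .$$
In that case $\mu$ has mass $\rho$. Every measure of mass $\rho$ on $(-1,1)$ comes from a generic pair [HU, §3.3].

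We use the notation
$$V(y)=-a\log(1+y)-b\log(1-y),\qquad d\kappa=(1-y^2)\,d\mu,$$
$$H\mu(y)=\mathrm{p.v.}\!\int\frac{d\mu(z)}{y-z},\qquad D\xi(y,z)=\frac{\xi(y)-\xi(z)}{y-z}.$$
Hypothesis **(H)** says that the pair is generic, that $d\mu=m\,dy$, and that
$$\int(1-y^2)m^3\,dy<\infty,\qquad\int\Big(\frac a{1+y}+\frac b{1-y}\Big)d\mu<\infty .$$

We quote three results, rewritten in the variable $y$.

**(F1)** ([HP]; [HU, Prop. 1.1]; [VDN, Ex. 3.6.7].) For generic pairs,
$$-\chi=E(\mu):=-\iint\log|y-z|\,d\mu\,d\mu+\int V\,d\mu+\mathrm{const}(\alpha,\beta).$$
We have $E\ge0$, with equality only for the measure $\mu_0$ of a free pair. For that measure,
$$d\kappa_0=\frac1{2\pi}\sqrt{(4\sigma-(y-y_0)^2)_+}\,dy,$$
where $\sigma=4\alpha(1-\alpha)\beta(1-\beta)$ and $y_0=-(2\alpha-1)(2\beta-1)$. Thus $\kappa_0/\sigma$ is the semicircle law of mean $y_0$ and variance $\sigma$.

**(F2)** ([V, Lemmas 12.5, 12.6]; see also [IU, Remark 3.5 and §4].) If the liberation gradient $j$ exists, the pair is generic. Moreover, for polynomial $\phi$ and $\xi=(1-y^2)\phi$,
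$$\mathcal S(\xi):=\int V'\xi\,d\mu-\iint D\xi\,d\mu\,d\mu=\tau\big(j\,[q,p]\,\phi(Y)\big),\qquad Y=1-2(p-q)^2 .$$
Since $\|[q,p]\phi(Y)\|_2^2=\frac12\int\phi^2d\kappa$, it follows that
$$\mathcal S(\xi)^2\le\tfrac12\varphi^*\int\phi^2\,d\kappa.\tag{2}$$

**(F3)** ([HU, Prop. 1.2 and its proof].) Under (H),
$$\varphi^*=2I(\mu)<\infty,\qquad I(\mu):=\int w^2\,d\kappa,\qquad w:=V'-2H\mu .$$
The truncated Hilbert transforms of $m$ converge in $L^3((1-y^2)dy)$.

Under (H), Hölder's inequality gives $m\in L^{4/3}$, so $E(\mu)<\infty$. It also shows that the truncated transforms converge in $L^2(\kappa)$. Hence, for measurable $\xi=O(\sqrt{1-y^2})$,
$$\int w\xi\,d\mu=\int V'\xi\,d\mu-\lim_{\varepsilon\to0}\iint_{|y-z|>\varepsilon}D\xi\,d\mu\,d\mu.\tag{3}$$

### Proof of Theorem A(1)

One direction is (F3). Conversely, assume $\varphi^*<\infty$. Inequality (2) extends to $\phi\in C^1[-1,1]$ by approximation.

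Take $\phi=1/(1-y+\varepsilon)$ and put $A_\varepsilon=\int(1+y)\phi\,d\mu$. Then $\xi'\le1$ and $\int\phi^2d\kappa\le A_\varepsilon$, so
$$bA_\varepsilon-a\rho-\rho^2\le(\varphi^*A_\varepsilon/2)^{1/2}.$$
If $b>0$, this bounds $A_\varepsilon$ uniformly, and $\int(1-y)^{-1}d\mu<\infty$. The other endpoint is symmetric. In particular $V'\in L^2(\kappa)$.

By (2) and the Riesz representation theorem, there is a real $\psi\in L^2(\kappa)$ such that
$$\iint D\xi\,d\mu\,d\mu=\int\psi\xi\,d\mu\qquad\text{for all }\xi\in(1-y^2)C^1[-1,1].$$
For $|\zeta|<1$ define
$$P_\zeta(y)=\frac{1-\zeta^2}{1-2\zeta y+\zeta^2},\qquad \xi_\zeta(y)=\frac{\zeta(1-y^2)}{1-2\zeta y+\zeta^2},\qquad L(\zeta)=\int P_\zeta\,d\mu .$$
Since $2D\xi_\zeta(y,z)=1-P_\zeta(y)P_\zeta(z)$, we have $L^2=\rho^2-2\int\psi\xi_\zeta\,d\mu$.

Write $y=\cos\theta$, and let $K_\pm$ be the Poisson kernels of $\zeta$ at $e^{\pm i\theta}$. Then
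$$\operatorname{Re}P_\zeta=\tfrac12(K_++K_-),\qquad \operatorname{Im}\xi_\zeta=\tfrac14(K_+-K_-)\sin\theta .$$
So $|\operatorname{Im}\xi_\zeta|\le\frac12\sqrt{1-y^2}\operatorname{Re}P_\zeta$. Taking the imaginary part of $L^2$ and applying Cauchy–Schwarz gives
$$4\operatorname{Re}L\,(\operatorname{Im}L)^2\le\int\psi^2\operatorname{Re}P_\zeta\,d\kappa .$$

The mean of $\operatorname{Re}(L^3)$ on each circle $|\zeta|=r$ is $\rho^3$. Therefore the mean of $(\operatorname{Re}L)^3$ is at most $\rho^3+\frac34\int\psi^2d\kappa$. Now $\operatorname{Re}L$ is the Poisson integral of the even lift of $\mu$ to the circle, so that lift has an $L^3$ density. This says that $d\mu=m\,dy$ with $\int(1-y^2)m^3dy<\infty$. ∎

### A local formula for $I$

On the unit circle, $\operatorname{Re}L=\pi\sqrt{1-y^2}\,m$ and $|\operatorname{Im}L|=\sqrt{1-y^2}\,|H\mu|$. Since $L$ belongs to the Hardy space $H^3$, the same mean value identity gives
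$$3\int(H\mu)^2d\kappa=\pi^2\int(1-y^2)m^3dy-\rho^3 .$$
Also $(1-y^2)V'=b-a+(a+b)y$, so symmetrization gives $2\int V'H\mu\,d\kappa=(a+b)\rho^2$. Hence
$$I(\mu)=\frac{4\pi^2}3\int(1-y^2)m^3dy+\int V'^2d\kappa-\frac43\rho^3-2(a+b)\rho^2.\tag{4}$$

## 3. Proof of Theorem A(2) and A(3)

### The inequalities

We may assume (H) and $\mu\ne\mu_0$. Let $\theta_0,\theta_1:(0,\rho)\to(0,\pi)$ be the quantile functions of $\arccos y$ under $\mu$ and $\mu_0$, respectively. Put $d=\theta_1-\theta_0$ and $\theta_t=\theta_0+td$. Let $e(t)$ be the value of $E$ at the distribution of $\cos\theta_t$.

With $\ell=-\log\sin$ and $\widetilde V=V\circ\cos$, we have $e=e_1+e_2+\mathrm{const}$, where
$$e_1(t)=\iint\Big[\ell\Big(\frac{|\theta_t(r)-\theta_t(r')|}2\Big)+\ell\Big(\frac{\theta_t(r)+\theta_t(r')}2\Big)\Big]dr\,dr',\qquad e_2(t)=\int\widetilde V(\theta_t)\,dr .$$
Up to constants, both integrands are nonnegative combinations of terms $\ell(x(t))$, with $x:[0,1]\to(0,\pi)$ affine. For such $x$ we have $|\dot x\cot x|\le1/\min(t,1-t)$. So we may differentiate twice under the integrals on $(0,1)$.

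The function $e$ is convex and continuous on $[0,1]$, with minimum $e(1)=0$. By monotone convergence of difference quotients and (3), $e'(0+)=\int w\xi\,d\mu$ with $\xi=-d\sin\theta_0$. Thus
$$|e'(0+)|\le\|d\|_2\sqrt I.$$

Since $\ell''=1+\ell'^2$, Cauchy–Schwarz gives
$$e_1''\ge\rho\|d\|_2^2+\frac{e_1'^2}{2\rho^2}.$$
With $T=\tan(\theta/2)$ we have $\widetilde V'=aT-b/T$ and $\widetilde V''=\frac12(a+b+aT^2+bT^{-2})$. Therefore
$$\widetilde V''\ge\frac{a+b}2+\sqrt{ab},\qquad \widetilde V''\ge\frac{a+b}2+\min\{a,b\}+\frac{\widetilde V'^2}{2\max\{a,b\}}.$$
The last term is omitted when $a=b=0$.

The first bound gives $e''\ge(\frac12+\sqrt{ab})\|d\|_2^2$. Hence
$$E(\mu)\le\|d\|_2\sqrt I-\tfrac14(1+2\sqrt{ab})\|d\|_2^2\le\frac I{1+2\sqrt{ab}} .$$

The second bound and Cauchy–Schwarz give $e''\ge K\|d\|_2^2+e'^2/N$, where $K=\frac12+\min\{a,b\}$ and $N=2n$. Put $U=\exp(-e/N)$ and $\omega^2=K\|d\|_2^2/N$. Then $U'\ge0$ and $U''\le-\omega^2U$, so $U'^2+\omega^2U^2$ is nonincreasing. Comparing $t=0$ with $t=1$ gives
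$$\exp(2E(\mu)/N)\le1+\frac I{KN}.$$
Since $\varphi^*=2I$, this proves (1).

### Optimality

Fix smooth probability densities $m_1,m_2$ with compact support in $(-1,1)$, and let $\alpha=\beta=\rho\to0$. Since $E(\rho m_2)\ge0$,
$$E(\rho m_1)\ge\rho\int(m_2-m_1)\log(1-y)\,dy+O(\rho^2),\qquad I(\rho m_1)=\rho\int\frac{1+y}{1-y}\,m_1\,dy+O(\rho^2).$$
After taking this limit, concentrate $m_2$ near $-1$ and $m_1$ near $2x-1$, where $0<x<1$. We obtain
$$\liminf_{\rho\to0}C(\rho,\rho)\ge-\frac{(1-x)\log(1-x)}{2x}.$$
The right side tends to $1/2$ as $x\to0$.

Now fix the traces. By reflection we may suppose $b\ge a$. Push $\rho m_1$ forward by $y\mapsto1-\varepsilon(1-y)$. Then $E=n\log(1/\varepsilon)+O(1)$ and $I=O(1/\varepsilon)$. So the coefficient $n$ cannot be lowered. ∎

## 4. The lower bound in Theorem B

Put $y=\tanh\eta$ and $z=\tanh\eta'$. Then
$$E(\mu)=-\iint\log|\sinh(\eta-\eta')|\,d\mu\,d\mu+\int\big(\log\cosh\eta+(b-a)\eta\big)d\mu+\mathrm{const},$$
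$$(1-y^2)w=y+b-a-2\,\mathrm{p.v.}\!\int\coth(\eta-\eta')\,d\mu(z).$$

Let $\phi$ be smooth on $[-1,1]$ with small derivative. Let $\mu^\phi$ be the image of $\mu$ under $\eta\mapsto\eta+\phi(y)$. In the variable $y$ this is a smooth diffeomorphism of $[-1,1]$, so it preserves (H). The addition formula for $\coth$ gives
$$I(\mu^\phi)=\int\big[\sinh\phi+(\cosh\phi+y\sinh\phi)(w+\mathcal N\phi)\big]^2d\kappa,\tag{5}$$
where
$$\mathcal N\phi(y)=2\,\mathrm{p.v.}\!\int\frac{\Theta}{1+(1-yz)\Theta}\,\frac{d\kappa(z)}{y-z},\qquad\Theta=\frac{\tanh(\phi(y)-\phi(z))}{y-z}.$$
If $H\kappa$ is bounded on the support of $\mu$, then uniformly there
$$\mathcal N\phi=\mathcal L\phi+O(\|\phi'\|_{C^1}^2),\qquad\mathcal L\phi(y):=2\,\mathrm{p.v.}\!\int\frac{\phi(y)-\phi(z)}{(y-z)^2}\,d\kappa(z).$$

At $\mu_0$ we have $w=0$, and Taylor's formula gives
$$E(\mu_0^\phi)=\int\Big(\frac{\phi^2}2-\frac{y\phi^3}3+\frac{(3y^2-1)\phi^4}{12}\Big)d\kappa_0+\frac12\iint(D\phi)^2d\kappa_0\,d\kappa_0+O(\|\phi\|_\infty^5+\|\phi'\|_\infty^3).$$

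First take the constant function $\phi=t$. Then
$$I=\sigma\sinh^2t,\qquad E=\sigma\big(t^2/2-y_0t^3/3\big)+O(t^4).$$
Letting $t\to0$ gives $C\ge1/4$. If $y_0\ne0$, a small $t$ of the opposite sign gives $C>1/4$.

Now suppose $y_0=0$, say $\beta=1/2$, so that $\sigma=\alpha(1-\alpha)$. Take $\phi=t-t^2y$. On the support, $\mathcal Ly=2H\kappa_0=y$. The bracket in (5) is therefore $t-2t^2y+t^3(\frac16-y^2)+O(t^4)$, and
$$I=\sigma\big[t^2+(2\sigma+\tfrac13)t^4\big]+O(t^5),\qquad E=\sigma\big[\tfrac12t^2+(\tfrac94\sigma-\tfrac1{12})t^4\big]+O(t^5).$$
Thus
$$\tfrac12I-E=\tfrac14\sigma(1-5\sigma)t^4+O(t^5),$$
and $C>1/4$ whenever $\sigma>1/5$.

## 5. The inequality with constant 1/4

From now on $\beta=1/2$ and $\sigma=\rho(1-\rho)\le1/5$. Put $s=1-2\rho$. Then
$$a=b=s/2,\qquad s\ge1/\sqrt5>0.44,\qquad\rho<0.28 .$$

We show that $\mathcal D=\frac12I-E$ has a minimizer among the measures satisfying (H), and that every minimizer has $w=0$ on its support. Then $I=0$, so $E=0$ by (1), and the minimizer is $\mu_0$. This completes the proof of Theorem B, including the equality case.

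### 5.1 Existence and regularity

**Lemma 1.** *A minimizer exists. Every minimizer has a Hölder continuous density with compact support $S\subset(-1,1)$. Moreover $w\in C(J)\cap H^{1/2}(J)$ for a compact interval $J\subset(-1,1)$ whose interior contains $S$.*

*Proof.* By (4),
$$\mathcal D=\frac{2\pi^2}3\int(1-y^2)m^3dy+\int Wm\,dy+\int\mathcal U m\,dy+\mathrm{const},$$
where
$$W=\frac{s^2y^2}{2(1-y^2)}-V,\qquad \mathcal U(y)=\int\log|y-z|\,m(z)\,dz .$$
The function $W$ is bounded below and tends to $+\infty$ at $\pm1$.

By the logarithmic bound in (1), $\mathcal D$ is bounded below and $I$ is bounded along a minimizing sequence. By (4) and Hölder's inequality, the densities are bounded in $L^{4/3}$. Pass to a weakly convergent subsequence. The first two terms of $\mathcal D$ are weakly lower semicontinuous. The third converges, because $m\mapsto\mathcal U$ is compact from $L^{4/3}$ to $C[-1,1]$. So the limit satisfies (H) and is a minimizer.

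Varying $m$ subject to $m\ge0$ and $\int m=\rho$ gives, for some constant $\lambda$,
$$m=\sqrt{f_+},\qquad f=\frac{\lambda-W-2\mathcal U}{2\pi^2(1-y^2)} .$$
Since $\mathcal U$ is bounded, $m$ is bounded and has compact support in $(-1,1)$. Then $\mathcal U$, and hence $m$, is Hölder continuous. The Hilbert transform preserves Hölder classes and $\mathcal U'=H\mu$. So $\mathcal U\in C^1$, then $m\in C^{1/2}$, and then $f\in C^{1,1/2}_{\rm loc}$.

It remains to show $m\in H^{1/2}(\mathbb R)$, since the Hilbert transform preserves this space. For small $h>0$ write $\Delta f=f(\cdot+h)-f$ and $\varepsilon=h^{1/5}$. We use
$$|\Delta m|^2\le\min\{|\Delta f|,\ |\Delta f|^{3/2}|f|^{-1/2}\}.$$
Cut $J$ into $O(\varepsilon^{-2})$ intervals of length $O(\varepsilon^2)$, so that $f'$ oscillates by at most $\varepsilon/2$ on the $h$-neighbourhood of each. If $|f'|\le\varepsilon$ on such an interval, then $|\Delta f|\le2h\varepsilon$ there. Otherwise $|f'|\ge\varepsilon/2$ throughout it, and the integral of $|f|^{-1/2}$ over it is $O(\varepsilon^{1/2})$. Summing,
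$$\|\Delta m\|_2^2=O(h\varepsilon+h^{3/2}\varepsilon^{-3/2})=O(h^{6/5}).$$
Hence $\int_0^1h^{-2}\|\Delta m\|_2^2\,dh<\infty$. ∎

### 5.2 Identities at a minimizer

Fix a minimizer, and put
$$c=\int y\,d\mu,\qquad M=\kappa(S),\qquad\delta=\sigma-M,\qquad\mathcal E(\phi,\psi)=\iint D\phi\,D\psi\,d\kappa\,d\kappa .$$
The form $\mathcal E$ is continuous on $H^{1/2}(J)$, because $\kappa$ has bounded density. For smooth $\phi$ we have $\mathcal E(\phi,\psi)=\int\psi\,\mathcal L\phi\,d\kappa$.

Differentiate $\mathcal D(\mu^{\varepsilon\phi})$ at $\varepsilon=0$. By (5), the derivative of $I/2$ is $\int w(\phi+yw\phi+\mathcal L\phi)\,d\kappa$. The derivative of $E$ is $\int w\phi\,d\kappa$. By density,
$$\mathcal E(w,\phi)+\int yw^2\phi\,d\kappa=0\qquad(\phi\in H^{1/2}(J)).\tag{6}$$
Taking $\phi=1$ gives
$$\int yw^2\,d\kappa=0.\tag{7}$$
The definitions give $2H\kappa=y+2c-(1-y^2)w$, so
$$\iint D\phi\,d\kappa\,d\kappa=\int\phi\,\big(y+2c-(1-y^2)w\big)d\kappa\qquad(\phi\in H^{1/2}(J)).\tag{8}$$

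For $0\le k\le1$ set
$$r_k(y)=\frac1{1+ky},\qquad g(k)=\int\frac{y+k}{1+ky}\,d\mu=c+k\int r_k\,d\kappa .$$
Note that $g(k)\le g(1)=\rho$. We have
$$\mathcal Lr_k=-k\,r_k^2\,\big(y+2g(k)-(1-y^2)w\big),\tag{9}$$
$$g(k)-kg(k)^2=k\sigma+(1-k^2)\int w\,r_k\,d\kappa.\tag{10}$$

Formula (9) follows from $Dr_k(y,z)=-kr_k(y)^2\big(1+k(y-z)r_k(z)\big)$.

For (10), apply (3) to $\xi=(1-k^2)(1-y^2)r_k$. With $Z=(y+k)r_k$ we have
$$V'\xi=s(Z-k),\qquad D\xi(y,z)=k-Z(y)-Z(z)+kZ(y)Z(z).$$
Integrate, using $s+2\rho=1$ and $\rho(s+\rho)=\sigma$.

The terms of order $0$ and $1$ in $k$ in (10) give
$$\int w\,d\kappa=c,\qquad\int yw\,d\kappa=c^2+\delta.\tag{11}$$

We will consider two cases:

- **Case (−):** $c\le0$.
- **Case (+):** $c>0$ and $w\ge0$ on $S$.

**Lemma 2.** *In case (+), $\delta\ge0$, $\int y^2w^2d\kappa\le c^2+\delta/2$, and $c<3/25$.*

*Proof.* Put $A=\int y^2w^2d\kappa$. Equation (6) with $\phi=y$ gives $\iint Dw\,d\kappa\,d\kappa=-A$. Equation (8) with $\phi=w$, together with (11), then gives
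$$I=3c^2+\delta+2A .$$

Next take $\phi=1/(w_++\varepsilon)$ in (6):
$$\iint\frac{(Dw)^2}{(w(y)+\varepsilon)(w(z)+\varepsilon)}\,d\kappa\,d\kappa=\int\frac{yw^2}{w+\varepsilon}\,d\kappa .$$
The arithmetic–geometric mean inequality yields
$$2A=-2\iint Dw\,d\kappa\,d\kappa\le\int\frac{yw^2}{w+\varepsilon}\,d\kappa+(c+\varepsilon M)^2 .$$
Letting $\varepsilon\to0$ gives $2A\le2c^2+\delta$. Hence $I\le5c^2+2\delta$.

By Cauchy–Schwarz and $5\sigma\le1$,
$$c^2\le MI\le c^2+\delta(2M-5c^2).$$
If $\delta<0$, then $2M>2\rho(1-\rho)>5\rho^2\ge5c^2$, because $\rho<2/7$. This contradicts the last display. So $\delta\ge0$, and $M\le1/5$.

Finally take $\phi=r_1$ in (6) and use (9):
$$\int w^2r_1\,d\kappa=\int w\,(r_1-sr_1^2)\,d\kappa\le\frac c{4s}.$$
The left side is at least $I$, by (7) and $r_1\ge1-y$. Therefore $c^2\le MI\le c/(20s)$, and $c\le\sqrt5/20<3/25$. ∎

For $0<u\le1/2$ put
$$t=t(u)=\frac u{1-\frac23u^2}.$$

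**Lemma 3.** *Assume case (−), or case (+) with $c\le t/5$. Then*
$$g(ju)<\frac t5(1+j)\qquad(0<j\le1.9).$$

*Proof.* Put $k=ju$, $\Gamma=t/(5u)$ and $\gamma=\frac t5(1+j)=\Gamma(u+k)$. Then
$$\tfrac15\le\Gamma\le\tfrac6{25},\qquad\Gamma-\tfrac15=\tfrac23u^2\Gamma .$$

In case (−), integrate the tangent line bound $(y+k)r_k\le k+(1-k^2)y$ against $\mu$. This gives $g(k)\le\rho ju<u(1+j)/5\le\gamma$.

Consider case (+). If $k^2>2/3$, then $k>0.816$ and $u>0.429$. Hence $\gamma>1.245/4.39>0.28>g(k)$.

So suppose $k^2\le2/3$. We have
$$wr_k=w-kyw+k^2y^2wr_k\le w-kyw+ky^2w^2+\tfrac14k^3y^2r_k^2 .$$
Also $(1-k^2)(1-y^2)r_k^2\le1$ and $\int y^2d\mu=\rho-M=\rho^2+\delta$. By (11) and Lemma 2,
$$(1-k^2)\int wr_k\,d\kappa\le(1-k^2)\Big(c-\frac{k\delta}2\Big)+\frac{k^3}4(\rho^2+\delta)\le(1-k^2)\frac t5+\frac{k^3}{50}.$$
In the last step the coefficient of $\delta$ is $k(3k^2-2)/4\le0$, and $\rho^2<0.08$. Substituting in (10),
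$$(\gamma-k\gamma^2)-\big(g(k)-kg(k)^2\big)\ge ku^2\Gamma\Big[\frac23+j-\Gamma(1+j)^2-\frac{j^2}{50\Gamma}\Big].$$

The bracket is at least $\frac23+j-\frac6{25}(1+j)^2-\frac1{10}j^2$. This function is concave and positive at $j=0$ and $j=2$, so it is positive between them. Both $g(k)$ and $\gamma$ are below $1/2$, where $x-kx^2$ is increasing. Hence $g(k)<\gamma$. ∎

### 5.3 Barriers

For a finite sum $F=\sum\lambda_ir_{k_i}$ with $0<k_i\le1$, define
$$R[F]=yF^2+F'\big(y-(1-y^2)F\big)-2\sum\lambda_ik_i\,g(k_i)\,r_{k_i}^2 .$$
By (9),
$$\mathcal LF+yw^2=R[F]+(w-F)\big(y(w+F)-(1-y^2)F'\big).\tag{12}$$

**Lemma 4.** *If $w\le F$ and $R[F]>0$ on $S$, then $w<F$ on $S$.*

*Proof.* Suppose $w=F$ somewhere on $S$. Then $\phi=(w-F+\varepsilon)_+$ belongs to $H^{1/2}(J)$ and has $\int\phi\,d\kappa>0$. It is a nondecreasing function of $w-F$, so $\mathcal E(w-F,\phi)\ge0$. By (6),
$$\int(\mathcal LF+yw^2)\,\phi\,d\kappa\le0 .$$
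On $S\cap\{\phi>0\}$ we have $|w-F|<\varepsilon$. For small $\varepsilon$, (12) makes $\mathcal LF+yw^2$ positive there, a contradiction. ∎

Our barriers are
$$F_u(y)=t(u)\,\Phi(uy)\quad(0<u\le\tfrac12),\qquad\Phi(v)=\frac{6+8v}{6+14v+5v^2}=\sum_\pm\frac{\omega_\pm}{1+j_\pm v}.$$
Here $j_\pm=(7\pm\sqrt{19})/6$, so $0<j_-<1<j_+<1.9$. The weights satisfy $\sum\omega_\pm=\sum\omega_\pm j_\pm=1$, so both are positive. In particular $\Phi$ is positive and decreasing on $[-\frac12,\frac12]$.

To explain the choice, $\Phi$ is the $[1/2]$ Padé approximant to the solution of $f=e^{-vf}$. That solution would make the term $R_0$ below vanish identically.

**Lemma 5.** *Under the hypothesis of Lemma 3, $R[F_u]>0$ on $[-1,1]$.*

*Proof.* Write $v=uy=6x$, so that $|x|\le1/12$. Put $P=1+14x+30x^2>0$. Then $\Phi=(1+8x)/P$, and
$$\Psi_1:=\sum_\pm\frac{\omega_\pm j_\pm}{(1+j_\pm v)^2}=-\Phi'(v)=\frac{1+10x+40x^2}{P^2},$$
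$$\Psi_2:=\sum_\pm\frac{\omega_\pm j_\pm^2}{(1+j_\pm v)^2}=\frac d{dv}\frac{\Phi-1}v=\frac{\frac32+10x+25x^2}{P^2}.$$
Lemma 3 and the relation $u/t=1-\frac23u^2$ give
$$\frac u{t^2}R[F_u]>R_0+u^2R_1,$$
where
$$R_0=v\big(\Phi^2-\Psi_1-v\Phi\Psi_1\big)=-\frac{72x^4(17+100x)}{P^3},$$
$$R_1=\Psi_1\Big(\Phi+\frac23v\Big)-\frac25(\Psi_1+\Psi_2)=\frac{4x^2(12+139x+665x^2+1200x^3)}{P^3}.$$
For $|x|\le1/12$, both $12+139x$ and $665+1200x$ are positive, so $R_1\ge0$. Since $u^2\ge v^2=36x^2$,
$$R_0+u^2R_1\ge R_0+36x^2R_1=\frac{72x^4(7+80x)}{P^2}\ge0 .\qquad∎$$

**Lemma 6.** *In case (+), if $w\le F_u$ on $S$, then $c\le t/5$.*

*Proof.* We claim that $z+vz^2\le1$ whenever $|v|\le\frac12$ and $0\le z\le\Phi(v)$.

For $v\le-\frac14$ this holds for every real $z$. For $v>-\frac14$ we have $\Phi(v)<\Phi(-\frac14)=\frac{64}{45}<2$, so $z+vz^2$ is increasing on $[0,\Phi(v)]$. At the right endpoint,
$$1-\Phi-v\Phi^2=\frac{18x^2(1+12x+50x^2)}{P^2}\ge0 .$$
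This proves the claim.

Taking $z=w/t$ gives $w+(u/t)yw^2\le t$ on $S$. Integrating against $\kappa$ and using (7), (11) and Lemma 2, we get $c\le tM\le t/5$. ∎

**Lemma 7.** *In either case, $R[F_{1/2}+\lambda r_1]>0$ on $(-1,1)$ for every $\lambda\ge0$.*

*Proof.* Write $F=F_{1/2}$. Since $t(\frac12)=\frac35$, Lemmas 2 and 5 give $R[F]>0$. Put $z=1+y\in(0,2)$ and $B=F-(1-y)F'$. Using $g(1)=\rho$, we find
$$R[F+\lambda r_1]=R[F]+\lambda r_1\Big(\lambda r_1+zB-1+\frac sz\Big).$$

The function $B$ is convex, because $r_k-(1-y)r_k'=(1+k)r_k^2$. It satisfies $B(1)=8/19$ and $B'(1)=-64/285$. Hence $B\ge0.42+0.22(2-z)$. Since $s>0.44$,
$$z\Big(zB-1+\frac sz\Big)\ge0.86z^2-0.22z^3-z+0.44=0.22(2-z)(z-1)^2+0.02z(5-z)>0.\qquad∎$$

### 5.4 Conclusion

*In either case, $w\le0$ on $S$.*

To see this, note that $w<F_{1/2}+\lambda r_1$ on $S$ for large $\lambda$. Decrease $\lambda$ to $0$, and then follow $F_u$ as $u$ decreases from $1/2$ towards $0$. This is a continuous path in $C(S)$.

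Suppose the strict inequality fails somewhere along the path. At the first such barrier $F$ we have $w\le F$ on $S$, with equality at some point. We also have $R[F]>0$ on $S$. On the first part of the path this is Lemma 7. On the second part it is Lemma 5, whose hypothesis in case (+) is supplied by Lemma 6. This contradicts Lemma 4.

Thus $w<F_u$ on $S$ for all $u\in(0,\frac12]$. Letting $u\to0$ gives $w\le0$.

Finally, let $\mu$ be any minimizer. Since $a=b$, reflection preserves $\mathcal D$. It replaces $c$ by $-c$ and $w(y)$ by $-w(-y)$. So we may assume $c\le0$, and case (−) gives $w\le0$ on $S$.

If $w$ were not identically zero on $S$, then $c<0$ by (11), and the reflected minimizer would be in case (+). Its field $w$ would then be nonpositive on its support and have positive integral, which is impossible. Hence $w=0$ on $S$, and Theorem B is proved. ∎
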